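\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ch}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\textbf{Fourth Moment Theorem on the $q$-Brownian Chaos:\\
Negative $q$ and Mirror-Symmetric Kernels}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:}
In 2012, Deya, Noreddine and Nourdin proved a Fourth Moment Theorem for multiple
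integrals of symmetric kernels with respect to a $q$-Brownian motion, $q\in[0,1]$.
They asked what happens when $q$ is negative, and when the kernels are only
mirror-symmetric. We answer the first question for every order $n$ and every $q$.
The theorem always holds when $n$ is odd, and for even $n\ge4$ it holds if and only if
$1+q+q^{(n-1)^2}>0$. For mirror-symmetric kernels we prove that it holds in all orders
if and only if $q>-1/2$, and that for each $q\in(-1,1)$ it holds in all sufficiently
high orders.}

\bigskip

\section{Introduction and main results}

The $q$-Brownian motion, proposed by Frisch and Bourret \cite{FB} and constructed by
Bo\.zejko and Speicher \cite{BS}, is a non-commutative process depending on a parameter
$q\in(-1,1)$. It is the free Brownian motion when $q=0$. It approaches the classical
Brownian motion as $q\to1$ and the fermionic one as $q\to-1$. Formally, it is a family
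$\{X_t\}_{t\ge0}$ of self-adjoint elements of a tracial $W^*$-probability space
$(\mathcal A,\vp)$ such that
\[
\vp(X_{t_1}\cdots X_{t_p})=\sum_{\pi}q^{\mathrm{Cr}(\pi)}\prod_{\{i,j\}\in\pi}(t_i\wedge t_j).
\]
The sum runs over the pairings of $\{1,\ldots,p\}$, and $\mathrm{Cr}(\pi)$ is the number
of crossings of $\pi$. The law of $X_t$ is the $q$-Gaussian law $\mathcal G_q(0,t)$. The
fourth moment of $\mathcal G_q(0,1)$ is $2+q$. As usual in this setting, convergence in
law means convergence of all moments.

Donati-Martin \cite{DM} defined the multiple integral $I_n(f)$ of a kernel
$f\in L^2(\R_+^n)$ with respect to $X$. We allow complex values. The integral is
self-adjoint exactly when $f$ is \emph{mirror-symmetric}, that is,
$f(t_1,\ldots,t_n)=\overline{f(t_n,\ldots,t_1)}$. We call $f$ \emph{symmetric} if it is
real and invariant under all permutations of its variables.

\begin{definition}
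Fix $q$ and $n$. The \emph{Fourth Moment Theorem holds} for a class of kernels of order
$n$ if, for every sequence $\{f_k\}$ in this class with $\vp(I_n(f_k)^2)\to1$, the
following two assertions are equivalent as $k\to\infty$:

\smallskip\noindent
(i) $\vp(I_n(f_k)^4)\to2+q^{n^2}$.

\smallskip\noindent
(ii) $I_n(f_k)$ converges in law to $\mathcal G_{q^{n^2}}(0,1)$.
\end{definition}

Clearly (ii) implies (i). The converse was discovered by Nualart and Peccati \cite{NP}
for the classical Brownian motion. Kemp, Nourdin, Peccati and Speicher \cite{KNPS} proved
it for $q=0$ and all mirror-symmetric kernels. The intermediate values of $q$ were treated
in \cite{DNN}.

\begin{theorem}[Deya, Noreddine, Nourdin]\label{t:dnn}
If $q\in[0,1]$, the Fourth Moment Theorem holds for symmetric kernels of every order.
\end{theorem}

It is also shown in \cite{DNN} that, for symmetric kernels of order $2$, the only
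exceptional value in $(-1,1)$ is $q=-1/2$. Two questions are left open there: $(a)$ for
which $q<0$ is Theorem \ref{t:dnn} true, and $(b)$ is it true for mirror-symmetric
kernels? Kemp and Miyagawa \cite{KM}, who extended Theorem \ref{t:dnn} to sums of two
integrals whose orders have opposite parities, recorded both questions as open in 2025.
The best results on $(a)$ that we know of are due to Zhao \cite{Z}.

\begin{theorem}[Zhao]\label{t:zhao}
For symmetric kernels and $q\in(-1,0)$, the Fourth Moment Theorem always holds in order
$3$. In order $4$ it holds if and only if $1+q+q^9>0$. In every order $n\ge3$ it holds
when $q\ge-2/3$.
\end{theorem}

Our first result settles $(a)$.

\begin{theorem}\label{t:sym}
Let $q\in(-1,1)$ and $n\ge1$. The Fourth Moment Theorem holds for symmetric kernels of
order $n$ if and only if one of the following conditions is satisfied:

\smallskip\noindent
(1) $n$ is odd;

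\smallskip\noindent
(2) $n=2$ and $q\ne-1/2$;

\smallskip\noindent
(3) $n\ge4$ is even and $1+q+q^{(n-1)^2}>0$.
\end{theorem}

In an even order $n\ge4$, the theorem therefore fails exactly on $(-1,q_n]$, where $q_n$
is the real root of $1+q+q^{(n-1)^2}$. One has $q_4\approx-0.824$, $q_6\approx-0.909$,
and $1+q_n\sim2n^{-2}\log n$. The new cases are $n\ge5$ with $q<-2/3$. The proof covers
the other cases too and does not use Theorem \ref{t:zhao}.

Our second result answers $(b)$ affirmatively and extends to negative $q$. We know of no
earlier result on $(b)$ for $q\ne0$.

\begin{theorem}\label{t:mirror}
Let $q\in(-1,1)$, and consider the class of all mirror-symmetric kernels.

\smallskip\noindent
(1) If $q>-1/2$, the Fourth Moment Theorem holds in every order.

\smallskip\noindent
(2) If $q\le-1/2$, it fails in order $2$.

\smallskip\noindent
(3) For every $q$ there is an integer $n_0(q)$ such that it holds in every order
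$n\ge n_0(q)$.
\end{theorem}

The counterexample in (2) is a complex kernel, since real mirror-symmetric kernels of
order $2$ are symmetric. When $q\le-1/2$, we do not determine exactly which of the
finitely many orders $3\le n<n_0(q)$ are exceptional for mirror-symmetric kernels.

The transfer principle of \cite{DNN} also extends to the full range.

\begin{theorem}[Transfer principle]\label{t:transfer}
Let $\{f_k\}$ be symmetric kernels of order $n$ with $\|f_k\|_{L^2}\to1$, and set
$v_q=\prod_{j=1}^n\frac{1-q^j}{1-q}$. Suppose that $I_n(f_k)$ converges in law to
$\mathcal G_{q^{n^2}}(0,v_q)$ for one value of $q$ allowed by Theorem \ref{t:sym}. Then
the same is true for every $q\in(-1,1)$.
\end{theorem}

The paper is organized as follows. In Section \ref{s:2} we write the excess fourth moment
as a sum of integrals $V(a,b,c)$, $a+b+c=n$, with weights $q^{c^2}$. For $q$ close to
$-1$ the negative terms can be exponentially large in $n$, so we compare whole sums
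rather than individual terms. The inequalities needed for this are proved in Section
\ref{s:3}. Section \ref{s:4} contains the proofs of Theorems \ref{t:sym},
\ref{t:mirror} and \ref{t:transfer}.

\section{$q$-Brownian chaos and moment formulae}\label{s:2}

Throughout, $q\in(-1,1)$ and $r=|q|$. We write $[n]=\frac{1-q^n}{1-q}$,
$[n]!=[1]\cdots[n]$ and $\qb mc=\frac{[m]!}{[c]!\,[m-c]!}$. All these numbers are
positive. If $x$ is a tuple of variables, $\tilde x$ is the reversed tuple.

\subsection{Multiple integrals and symmetrizers}

The group $\mathfrak S_n$ acts on $L^2(\R_+^n)=L^2(\R_+)^{\otimes n}$ by permuting the
factors. Let $T_i$ exchange the factors $i$ and $i+1$. The operator
$P_n=\sum_{\si\in\mathfrak S_n}q^{\mathrm{inv}(\si)}\si$ is positive and invertible
\cite{BS}. It commutes with complex conjugation and with reversal of the variables, and
it multiplies symmetric kernels by $[n]!$. We denote by $\ch_n$ the space $L^2(\R_+^n)$
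with the inner product $\langle\cdot,P_n\cdot\rangle$. If $m_1+\cdots+m_k=n$, then
\begin{equation}\label{e:coset}
P_n=(P_{m_1}\otimes\cdots\otimes P_{m_k})\,R,\qquad R=\sum q^{\mathrm{inv}(\si)}\si,
\end{equation}
where $\si$ runs over the shortest representatives of the cosets of
$\mathfrak S_{m_1}\times\cdots\times\mathfrak S_{m_k}$.

By \cite[Theorem 2.7]{DNN}, which extends to complex kernels by multilinearity,
\begin{equation}\label{e:wick}
\vp(I_n(f)^p)=\sum_\pi q^{\mathrm{Cr}(\pi)}\int_\pi f\otimes\cdots\otimes f .
\end{equation}
Here $\{1,\ldots,np\}$ is cut into $p$ consecutive blocks of size $n$, and $\pi$ runs
over the pairings with no pair inside a block. The symbol $\int_\pi$ means that paired
variables are identified and integrated out. In particular
$\vp(I_n(f)^2)=\langle f,P_nf\rangle$ when $f$ is mirror-symmetric.

Parts (1) and (2) of the next lemma are known. They go back to Bo\.zejko \cite{Bo1,Bo2}
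and to an identity of Zagier \cite{Za}. We include the short proofs.

\begin{lemma}\label{l:P}
Set $C=\prod_{k\ge1}(1-r^k)^{-1}$ and $\omega=\prod_{k\ge1}\frac{1-r^{k+1}}{1+r^k}$. Let
$\mu_a$ be the largest constant such that $P_{a+b}\ge\mu_a\,P_a\otimes P_b$ for all
$b\ge1$. Then:

\smallskip\noindent
(1) $P_{a+b}\le C\,P_a\otimes P_b$.

\smallskip\noindent
(2) $P_{b+1}\ge\omega\,1\otimes P_b$ and $P_{b+1}\ge\omega\,P_b\otimes1$. Moreover
$\mu_a\ge\omega^a(1-r)^{a-1}$.

\smallskip\noindent
(3) $\mu:=\inf_{a\ge1}\mu_a>0$.
\end{lemma}

\begin{proof}
If $D$ and $E$ are positive and invertible, the best constants in $cD\le E\le c'D$ are
the extreme points of the spectrum of $D^{-1}E$. Thus (1) follows from \eqref{e:coset}
and $\|R\|\le\binom{a+b}{a}_r\le C$.

(2) We have $P_n=(1\otimes P_{n-1})R_n$ with $R_n=\sum_{k=0}^{n-1}q^kT_1\cdots T_k$. Put
$c=T_1\cdots T_{n-1}$. Since $cT_i=T_{i+1}c$ for $i\le n-2$,
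\[
R_n(1-q^{n-1}c)=(1-q^nT_1c)(R_{n-1}\otimes1).
\]
By induction $\|R_n^{-1}\|\le1/\omega$. This gives the first inequality, and the second
follows by reversal. Iterating, $P_{a+b}\ge\omega^a\,1\otimes P_b$. Finally
$\|P_a\|\le(1-r)^{1-a}$.

(3) Let $D=1\otimes P_a\otimes P_b$, $Y=D^{-1}(1\otimes P_{a+b})$, $R'=R_{a+1}\otimes1$
and $\Delta=R_{a+b+1}-R'$. Then
\[
(P_{a+1}\otimes P_b)^{-1}P_{a+b+1}=R'^{-1}Y(R'+\Delta),
\]
and this operator is similar to $Y(1+\Delta R'^{-1})$. We compute norms in
$\ch_1\otimes\ch_a\otimes\ch_b$. There $Y$ and $R'$ are self-adjoint, with
$\|Y^{-1}\|\le1/\mu_a$ and $\|R'^{-1}\|\le1/\omega$. Next,
$\Delta=q^{a+1}T_1\cdots T_{a+1}(1\otimes R_b)$. By (1), $R_b$ maps $\ch_b$ to
$\ch_1\otimes\ch_{b-1}$ with norm at most $C^{1/2}$. The permutation
$T_1\cdots T_{a+1}$ is an isometry from $\ch_1\otimes\ch_a\otimes\ch_1\otimes\ch_{b-1}$
to $\ch_1\otimes\ch_1\otimes\ch_a\otimes\ch_{b-1}$. By (1) and (2),
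$D\le C^2\omega^{-1}\,1\otimes1\otimes P_a\otimes P_{b-1}$. Hence
\[
\|\Delta R'^{-1}\|\le\eta_a:=r^{a+1}(C/\omega)^{3/2},
\]
and $\mu_{a+1}\ge(1-\eta_a)\mu_a$ as soon as $\eta_a<1$. Since $\sum\eta_a<\infty$ and
each $\mu_a$ is positive, (3) follows.
\end{proof}

\subsection{Moments as sums over graphs}

From now on $f$ is mirror-symmetric of order $n$, and $g=P_nf$. A \emph{graph} on
$\{1,\ldots,p\}$ is a symmetric matrix $\Gamma=(m_{ij})$ of nonnegative integers with
zero diagonal and all row sums equal to $n$. We set
$\mathrm{cr}(\Gamma)=\sum_{i<j<k<l}m_{ik}m_{jl}$.

For $i<j$, introduce a tuple $x_{ij}\in\R_+^{m_{ij}}$ and put $x_{ji}=\tilde x_{ij}$. To
the vertex $i$ attach the function
\begin{equation}\label{e:order}
g(x_{i,i-1},\ldots,x_{i,1},x_{i,p},\ldots,x_{i,i+1}),
\end{equation}
with $P_{m_{ij}}^{-1/2}$ applied to each group of variables $x_{ij}$. Let $V_\Gamma(f)$
be the integral of the product of these $p$ functions. It is invariant under cyclic
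relabelling of the vertices.

\begin{proposition}\label{p:graph}
We have $\vp(I_n(f)^p)=\sum_\Gamma q^{\mathrm{cr}(\Gamma)}V_\Gamma(f)$.
\end{proposition}

\begin{proof}
Group the pairings in \eqref{e:wick} according to the numbers $m_{ij}$ of pairs joining
blocks $i$ and $j$. Given $\Gamma$, a pairing is specified by choosing a destination
block for each point, and then, for each $i<j$, a bijection between the $m_{ij}$ chosen
points of block $i$ and those of block $j$.

Two pairs with no common block cross exactly when their blocks interlace. This accounts
for $\mathrm{cr}(\Gamma)$ crossings. Two pairs with exactly one common block cross
exactly when their endpoints in that block are not in the order \eqref{e:order}. Two
pairs joining the same blocks cross exactly when they are not nested. Summing over the
destinations therefore replaces the $i$th copy of $f$ by
$Rf=(\bigotimes_jP_{m_{ij}}^{-1})g$, see \eqref{e:coset}. Summing over the bijections
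inserts $P_{m_{ij}}$ between $i$ and $j$. In total each group of variables carries
$P_{m_{ij}}^{-1}$, as claimed.
\end{proof}

For $1\le a\le n-1$ and $m=n-a$, let $\Theta_a$ be the Hilbert--Schmidt operator with
kernel $(P_m^{-1/2}\otimes P_a^{-1/2})g(x,y)$, where $x\in\R_+^m$ and $y\in\R_+^a$. Set
\[
\rho_a(x,\tilde x')=(\Theta_a\Theta_a^*)(x,x'),\qquad A_a=\|\rho_a\|^2_{L^2},\qquad
A=\sum_{a=1}^{n-1}A_a .
\]
By mirror symmetry, $\Theta_m$ is $\Theta_a^*$ up to reversal of the variables, so
$A_a=A_{n-a}$. If $f$ is symmetric, $\rho_a$ is the usual $a$th contraction of $f$ with
itself, multiplied by a positive constant depending only on $q,n,a$.

The following result extends an implication of \cite[Theorem 3.1]{DNN} to
mirror-symmetric kernels.

\begin{proposition}\label{p:clt}
Let $\{f_k\}$ be mirror-symmetric, with $\vp(I_n(f_k)^2)\to1$ and $A(f_k)\to0$. Then
$I_n(f_k)$ converges in law to $\mathcal G_{q^{n^2}}(0,1)$.
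\end{proposition}

\begin{proof}
The kernels $f_k$ are bounded in $L^2$. Suppose that a vertex $i$ of $\Gamma$ has at
least two neighbours, and let $j$ be the first one in the order \eqref{e:order}. Regard
the function at $i$ as an operator $O_1$ between $x_{ij}$ and its remaining variables. It
differs from $\Theta_{n-m_{ij}}$ by a bounded factor, so
$\|O_1\|_{\rm op}=O(A^{1/4})$. Then $V_\Gamma=\tr(O_1O_2O_3)$, where $O_2$ is given by
the function at $j$, and $O_3$ is obtained by multiplying the functions at the other
vertices and integrating out the variables that they share. By Cauchy--Schwarz, $O_2$ and
$O_3$ have bounded Hilbert--Schmidt norms. Hence $V_\Gamma(f_k)\to0$.

Each remaining graph is a pairing $\pi$ of $\{1,\ldots,p\}$ with multiplicities $n$. For
such a graph $\mathrm{cr}(\Gamma)=n^2\mathrm{Cr}(\pi)$ and
$V_\Gamma(f_k)=\langle f_k,P_nf_k\rangle^{p/2}\to1$.
\end{proof}

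\subsection{The fourth moment}

A graph on four vertices has $m_{12}=m_{34}=a$, $m_{14}=m_{23}=b$ and $m_{13}=m_{24}=c$,
with $a+b+c=n$. We write $V(a,b,c)$ for the corresponding integral. Proposition
\ref{p:graph} gives
\begin{equation}\label{e:kappa}
\kappa(f):=\vp(I_n(f)^4)-(2+q^{n^2})\,\vp(I_n(f)^2)^2=\sum\nolimits' q^{c^2}V(a,b,c).
\end{equation}
The prime means that $a+b+c=n$ and $a,b,c<n$. For symmetric kernels, an identity of this
type is also the starting point of \cite{Z}. For $1\le a\le n-1$ we set
\[
N_a=\sum_{b+c=n-a}q^{c^2}V(a,b,c).
\]

\begin{lemma}\label{l:V}
Let $1\le a\le n-1$ and $m=n-a=b+c$.

\smallskip\noindent
(1) $V(a,b,c)=V(b,a,c)$, $V(a,m,0)=A_a$ and $|V(a,b,c)|\le C^2A_a$.

\smallskip\noindent
(2) $N_a\ge\mu_mA_a$, and $N_{n-1}\ge(1-r)A_{n-1}$.

\smallskip\noindent
(3) $0\le V(0,a,m)\le A_a$.

\smallskip\noindent
(4) If $f$ is symmetric, then $V$ is a symmetric function of its three arguments.
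Moreover, there is a linear functional $\ell_a$ on the homogeneous polynomials of degree
$m$ in $(s,t)$ such that
\[
V(a,b,c)=\qb mc^2\ell_a(s^bt^c),\qquad
\ell_a\big((s+t)^i(s-t)^{m-i}\big)\ge0\quad(0\le i\le m).
\]
\end{lemma}

\begin{proof}
(1) The first identity is cyclic invariance. Integrating out $x_{12}$ and $x_{34}$, we
find $V(a,b,c)=\langle\eta,S\eta\rangle$, where
\[
\eta=(P_b\otimes P_c\otimes P_c\otimes P_b)^{-1/2}(P_m\otimes P_m)^{1/2}\rho_a
\]
and $S$ exchanges the two middle groups of $c$ variables. If $c=0$ then $\eta=\rho_a$. In
general $\|\eta\|\le C\|\rho_a\|$ by Lemma \ref{l:P}(1).

(2) Let $\xi=(P_m\otimes P_m)^{-1/2}\rho_a$, which is mirror-symmetric. By
\eqref{e:wick}, $\langle\xi,P_{2m}\xi\rangle$ is a sum over the pairings of two blocks of
size $2m$. Cut each block into two halves and regroup as in Proposition \ref{p:graph}.
The graphs that occur are those with $m_{12}=m_{34}=0$, and $(P_m\otimes P_m)\xi$ takes
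the place of $g\otimes g$. By the formula in (1), this gives
$\langle\xi,P_{2m}\xi\rangle=N_a$. It remains to use
$\langle\xi,(P_m\otimes P_m)\xi\rangle=A_a$ and $P_2=1+qT_1\ge1-r$.

(3) Let $K=\Theta_a\Theta_a^*$. Integrating out $x_{14}$ and $x_{23}$ gives
\[
V(0,a,m)=\iint K(x,y)K(\tilde x,\tilde y)\,dx\,dy=\tr(KK'),\qquad
K'(x,y)=K(\tilde y,\tilde x).
\]
Both $K$ and $K'$ are positive operators of Hilbert--Schmidt norm $A_a^{1/2}$.

(4) Here $V(a,b,c)$ equals $[n]!^4/([a]![b]![c]!)^2$ times an integral of four copies of
$f$. This integral is invariant under all relabellings of the vertices, so $V$ is
symmetric. Let $\tau_i$ exchange the variables $m+1-i$ and $m+i$. The kernel $\rho_a$ is
symmetric in each half of its variables, so
$\langle\rho_a,\prod_{i\in J}\tau_i\,\rho_a\rangle$ depends only on $c=|J|$. We take this
number as $\ell_a(s^{m-c}t^c)$. The formula for $V$ follows from (1). The $\tau_i$ are
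commuting self-adjoint involutions, hence
\[
\ell_a\big((s+t)^i(s-t)^{m-i}\big)
=\Big\langle\rho_a,\prod_{j\le i}(1+\tau_j)\prod_{j>i}(1-\tau_j)\rho_a\Big\rangle\ge0 .
\qedhere
\]
\end{proof}

\section{Comparison of $q$-binomial sums}\label{s:3}

For polynomials in $(s,t)$, we write $F\succeq F'$ if $F-F'$ has nonnegative coefficients
as a polynomial in $s+t$ and $s-t$. The polynomials $F\succeq0$ are stable under sums and
products, and they include $s$ and $s\pm t$. By Lemma \ref{l:V}(4), each $\ell_a$ is
nonnegative on those of degree $n-a$. These constraints are the analogue of Delsarte's
inequalities for the Hamming cube \cite{De}.

In this section $q=-r$, with $r=e^{-\delta}\in(0,1)$, and $\ga_c=r^{c^2}$. We compare
\[
G_m^{\pm}(s,t)=\sum_{(-1)^c=\pm1}\ga_c\qb mc^2s^{m-c}t^c
\qquad\text{and}\qquad
W_m^{\pm}(s,t)=\sum_{(-1)^c=\pm1}\qb mc^2s^{m-c}t^c .
\]
We use the standard notation $(x)_k$ and $(x;q)_k$ for shifted factorials, see \cite{GR}.

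\subsection{Ordinary binomial coefficients}

Fix $M\ge1$ and set
\begin{gather*}
L_l(x,y)=\sum_k\binom lk^2x^{l-k}y^k,\qquad
\Lambda_l=(s^2-t^2)^{M-l}L_l(s^2,t^2),\\
B_h=\sum_k\binom Mk\binom hk s^{2M-2k}t^{2k},\qquad
\la_{h,l}=\frac{(2l+1)\,M!\,(M-h)!\,(l+h)!}{h!\,(l-h)!\,(M-l)!\,(M+l+1)!},
\end{gather*}
for $0\le h\le l\le M$. In $\Lambda'_l$, $B'_h$ and $\la'_{h,l}$, the prime means that
$M$ is replaced by $M-1$. Recall that $L_l(x,x-1)$ is the Legendre polynomial of degree
$l$ evaluated at $2x-1$.

\begin{lemma}\label{l:B}
(1) We have $\Lambda_l\succeq0$ and $B_h=\sum_{l=h}^M\la_{h,l}\Lambda_l$.

\smallskip\noindent
(2) For $1\le l\le M$, we have $\pm st\,\la'_{0,l-1}\Lambda'_{l-1}\preceq\la_{0,l}\Lambda_l$.

\smallskip\noindent
(3) For $0\le h\le M-1$, we have $\pm st\,B'_h\preceq B_h$ and
$\pm st\,B'_h\preceq B_{h+1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the expansion.} The polynomial $L_l(x,x-1)$ is an eigenfunction of
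$\mathcal D=\frac d{dx}x(x-1)\frac d{dx}$ with eigenvalue $l(l+1)$. It is classical that
$x^M=\sum_l\la_{0,l}L_l(x,x-1)$. Let
$b_h=\sum_k\binom Mk\binom hkx^{M-k}(x-1)^k$. The coefficient of $x^{M-k}(x-1)^k$ in
$\mathcal Db_h$ is $\binom Mk$ times
\begin{multline*}
k(M-k+1)\binom{h+1}k+(k+1)(M-k)\binom{h+1}{k+1}\\
=(h+1)(M-h)\binom{h+1}k+h(h+1)\binom hk .
\end{multline*}
Thus $(h+1)(M-h)b_{h+1}=(\mathcal D-h(h+1))b_h$. The expansion of $B_h$ follows by
induction on $h$ and homogeneity.

\smallskip
\emph{Step 2: comparison term by term.} With $g_k=4^{-k}\binom{2k}k$, the Fourier
expansion of the Legendre polynomials reads
\[
L_l(s^2,t^2)=\sum_{k=0}^lg_kg_{l-k}(s+t)^{2k}(s-t)^{2l-2k}.
\]
This proves $\Lambda_l\succeq0$. Since $4st=(s+t)^2-(s-t)^2$, the ratio of the $k$th
coefficient of $st\,L_{l-1}(s^2,t^2)$ to that of $L_l(s^2,t^2)$ is
$(\beta_k-\beta_{l-k})/4$, where $\beta_k=2k/(2k-1)$. Now $\beta_0=0$ and
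$1<\beta_k\le2$ for $k\ge1$, so this ratio is at most $\beta_l/4$ in absolute value.
Therefore, for $h<l\le M$,
\[
\pm st\,\la'_{h,l-1}\Lambda'_{l-1}\preceq d_{h,l}\Lambda_l,\qquad
d_{h,l}:=\frac{l}{2(2l-1)}\la'_{h,l-1}.
\]
Put $x=l/M$ and
\[
C_l=\frac{2(2l+1)M^2}{l(M+l)(M+l+1)}\ge\frac4{(1+x)^2}\ge1 .
\]
A direct computation gives
\begin{equation}\label{e:ratio}
\frac{\la_{h,l}}{d_{h,l}}=C_l\frac{(M-h)(l+h)}{M(l-h)}\ge C_l,\qquad
\frac{\la_{h+1,l}}{d_{h,l}}=C_l\frac{(l+h+1)(l+h)}{M(h+1)}\ge2xC_l .
\end{equation}
The first bound proves (2) and the first half of (3). If $h+1\ge M/5$, then $x\ge1/5$ and
$2xC_l\ge8x/(1+x)^2\ge1$. This proves the second half of (3) in that case.

\smallskip
\emph{Step 3: we show that}
\begin{equation}\label{e:mono}
B_{h+1}\succeq\frac{M-h-1}{2M-h-1}\,B_h .
\end{equation}
For $\si\in\{\pm1\}^{2M}$, let $e_c$ be the $c$th elementary symmetric function of $\si$.
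Define a linear functional by $\ell^\si(s^{2M-c}t^c)=e_c/\binom{2M}c$. Its value on
$(s+t)^i(s-t)^{2M-i}$ is the average of
$\prod_{j\le i}(1+\si_j)\prod_{j>i}(1-\si_j)$ over the rearrangements of $\si$. This is
positive if $\si$ has exactly $i$ entries equal to $1$, and zero otherwise. So a
homogeneous polynomial of degree $2M$ is $\succeq0$ if and only if every $\ell^\si$ is
nonnegative on it.

Taking the constant term in $z$ of $\prod_j(1+\si_jz)(1+y\si_j/z)$ gives
\[
\sum_ie_i^2y^i=\sum_k\binom{2k}ke_{2k}\,y^k(1+y)^{2M-2k}.
\]
Let $D=M-h$. Multiply this identity by $(1-y)^{-2D}$ and take the coefficient of $y^h$.
The substitution $u=y/(1+y)^2$ in Cauchy's formula shows that
\[
[y^j]\,(1+y)^{2D+2j}(1-y)^{-2D}=[u^j]\,(1-4u)^{-D-1/2}=4^j(D+\tfrac12)_j/j!\,.
\]
Using this with $j=h-k$, together with
$\binom Mk/\binom{2M}{2k}=(\frac12)_k(\frac12)_{M-k}/(\frac12)_M$, we obtain
\[
\ell^\si(B_h)=\frac{h!\,(\frac12)_D}{4^h(\frac12)_M}
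\sum_{i=0}^h\frac{(2D)_{h-i}}{(h-i)!}\,e_i^2 .
\]
When $h$ is replaced by $h+1$, the coefficient of $e_i^2$, $i\le h$, is multiplied by
\[
\frac{(h+1)(D-1)}{(h+1-i)(2D+h-i-1)}\ge\frac{D-1}{2D+h-1}.
\]
This proves \eqref{e:mono}.

\smallskip
\emph{Step 4: the case $h+1<M/5$.} By \eqref{e:mono}, $B_{h+1}\succeq\frac49B_h$, and so
$B_{h+1}\succeq\frac25B_{h+1}+\frac4{15}B_h$. By \eqref{e:ratio}, the coefficient of
$\Lambda_l$ on the right is at least $C_l(\frac45x+\frac4{15})d_{h,l}$. This is at least
$d_{h,l}$, because $(1+x)^2/4\le\frac14+\frac34x$ on $[0,1]$.
\end{proof}

For polynomials $p=\sum p_ku^k$ and $\hat p=\sum\hat p_ku^k$ of degree at most $M$, set
\[
\{p,\hat p\}_M=\sum_kp_k\hat p_k\,s^{2M-2k}t^{2k}.
\]
Let $\cc_M$ be the convex cone generated by $1,(1+u),\ldots,(1+u)^M$. It contains every
product of at most $M$ factors $1+xu=(1-x)+x(1+u)$ with $x\in[0,1]$.

\begin{lemma}\label{l:shift}
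If $p,\hat p\in\cc_M$, then $\{p,\hat p\}_M\succeq0$. If $p,\hat p\in\cc_{M-1}$ and
$x,\hat x\in[0,1]$, then
\[
\pm st\,\{p,\hat p\}_{M-1}\preceq\{(1+xu)p,(1+\hat xu)\hat p\}_M .
\]
\end{lemma}

\begin{proof}
By multilinearity we may assume that $p=(1+u)^i$, $\hat p=(1+u)^j$ and
$x,\hat x\in\{0,1\}$. Let $h$ be the size of the intersection of a fixed $i$-subset of
$\{1,\ldots,M\}$ with a uniformly random $j$-subset. Then
$\binom ik\binom jk=\binom Mk\E\binom hk$, so $\{p,\hat p\}_M=\E B_h\succeq0$.

If $x=\hat x=0$, the second claim follows from $s(s\mp t)\succeq0$. Otherwise we may
assume that $x=1$. Fix an $(i+1)$-subset $S$ containing the point $M$, and let $S'$ be a
uniformly random $(j+\hat x)$-subset. Remove $M$ from $S'$. If necessary, then add or
delete one uniformly chosen point of $\{1,\ldots,M-1\}$ so as to have exactly $j$ points.
The result $S''$ is a uniformly random $j$-subset of $\{1,\ldots,M-1\}$. In every case
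$h=|S\cap S'|$ and $h'=|S\cap S''|$ satisfy $h\in\{h',h'+1\}$. By Lemma \ref{l:B}(3),
$\pm st\,B'_{h'}\preceq B_h$. Taking expectations ends the proof.
\end{proof}

\subsection{The polynomials $G_m^\pm$}

\begin{proposition}\label{p:G}
(1) If $m\ge2$ is even and $\theta\in[0,1]$, then
\[
\pm G_m^-(s,\theta t)\preceq r[m]^2\,G_m^+(s,\theta t),\qquad\text{and}\qquad
r[m]^2\le\tfrac14(1-r^m)^2 .
\]
(2) If $m$ is odd, then $G_m^+\succeq[m]^2\,s\,G_{m-1}^+$.

\smallskip\noindent
(3) For every $m$ there is $\epsilon_m>0$ such that $G_m^+\succeq\epsilon_ms^m$.
\end{proposition}

\begin{proof}
Let $z_i=r^{-i-1/2}$. By the $q$-binomial theorem,
\[
\Phi_m(z):=\prod_{i=0}^{m-1}\big(1+(-1)^iz/z_i\big)=E_m(-z^2)+zO_m(-z^2),
\]
where
\[
E_m(u)=\sum_k\ga_{2k}^{1/2}\qb m{2k}u^k,\qquad
O_m(u)=\sum_k\ga_{2k+1}^{1/2}\qb m{2k+1}u^k .
\]
Let $m=2M\ge2$. Then $G_m^+=\{E_m,E_m\}_M$ and $G_m^-=st\,\{O_m,O_m\}_{M-1}$.

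We locate the zeros of $E_m$ and $O_m$ by the usual Hermite--Biehler argument. For even
$i<m$, we have $\Phi_m(-z_i)=0$, and $\Phi_m(z_i)$ has sign $(-1)^{i/2}$. For odd $i<m$,
we have $\Phi_m(z_i)=0$, and $\Phi_m(-z_i)$ has sign $(-1)^{(i+1)/2}$. Hence
$E_m(-z_i^2)$ has sign $(-1)^{\lceil i/2\rceil}$ and $O_m(-z_i^2)$ has sign
$(-1)^{\lfloor i/2\rfloor}$. The degrees of $E_m$ and $O_m$ are $M$ and $M-1$, so their
zeros are all real, lie in $(-\infty,-1)$, and interlace strictly. Consequently
\[
E_m=\prod_{i=1}^M(1+x_iu),\qquad O_m=\sum_{i=1}^Mc_iE^{(i)},\qquad
E^{(i)}:=\frac{E_m}{1+x_iu},
\]
with $0<x_i<1$, $c_i>0$ and $\sum c_i=O_m(0)=\sqrt r\,[m]$.

By Lemma \ref{l:shift}, $\pm st\,\{E^{(i)},E^{(j)}\}_{M-1}\preceq G_m^+$. Multiplying by
$c_ic_j$ and summing gives (1) for $\theta=1$. For general $\theta$, replace each $x_i$
by $\theta x_i$; the left side acquires an extra factor $\theta\le1$. The bound on
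$r[m]^2$ follows from $[m]=(1-r^m)/(1+r)$.

Next, $\Phi_{m+1}(z)=\Phi_m(z)(1+z/z_m)$, so
\[
E_{m+1}=E_m-\frac{uO_m}{z_m}=E_m+\sum_i\frac{c_i}{z_mx_i}\big(E^{(i)}-E_m\big).
\]
The coefficient of $u^M$ in $E_{m+1}$ is $[m+1]$ times that in $E_m$. Hence
$E_{m+1}-[m+1]E_m$ is a positive combination of the $E^{(i)}$, and it belongs to $\cc_M$.
Since $G^+_{m+1}=s\,\{E_{m+1},E_{m+1}\}_M$, Lemma \ref{l:shift} gives (2). The case $m=1$
of (2) is trivial.

Finally $E_m-E_m(-1)\in\cc_M$ and $E_m(-1)=\prod(1-x_i)>0$. This gives (3) for even $m$,
and the odd case follows from (2).
\end{proof}

\subsection{The polynomials $W_m^\pm$}

\begin{proposition}\label{p:W}
If $m\ge2$ is even, then $W_m^+\succeq0$ and $\pm W_m^-\preceq\delta m\,W_m^+$.
\end{proposition}

\begin{proof}
Let $m=2M$ and $Q=r^2$. We first write the coefficients as moments. If the $\mathcal E_i$
are independent standard exponential variables, then $\sum_{i\ge0}Q^i\mathcal E_i$ has
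$k$th moment $k!/(Q;Q)_k$; this variable is studied in \cite{BBY}. A variable equal to
$Q^j$, $j\ge0$, with probability $r^{j^2}/((Q;Q)_j(-r;Q)_\infty)$ has $k$th moment
$1/(-r;Q)_k$. Both facts follow from Euler's expansions of $1/(z;Q)_\infty$ and
$(-z;Q)_\infty$.

Let $J$ be a product of two copies of the first variable, and let $Z\in(0,1]$ be a
product of two copies of the second, all four being independent. Put $U=ZJ$, and let
$(Z',J',U')$ be an independent copy of $(Z,J,U)$. Since $(q;q)_{2k}=(Q;Q)_k(-r;Q)_k$ and
$(q;q)_{2k+1}=(Q;Q)_k(-r;Q)_{k+1}$, we have
\[
(q;q)_{2k}^{-2}=\E[U^k]/k!^2,\qquad (q;q)_{2k+1}^{-2}=\E[ZU^k]/k!^2 .
\]
Up to the common positive factor $((q;q)_m/M!)^2$, therefore,
\[
W_m^+=\E\,L_M(Us^2,U't^2),\qquad
W_m^-=M^2st\;\E\big[ZZ'L_{M-1}(Us^2,U't^2)\big].
\]

By the binomial theorem,
$L_M(Us^2,U't^2)=\sum_h\binom MhU'^h(U-U')^{M-h}B_h$. We insert Lemma \ref{l:B}(1), and
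use $\binom Mh\la_{h,l}=\binom lh\binom{l+h}h\la_{0,l}$ together with the classical
formula $L_l(x,y)=\sum_h\binom lh\binom{l+h}hy^h(x-y)^{l-h}$. This gives
\[
L_M(Us^2,U't^2)=\sum_l\la_{0,l}\,(U-U')^{M-l}L_l(U,U')\,\Lambda_l .
\]
The same identity holds with $M-1$ in place of $M$. By symmetry, the terms containing an
odd power of $U-U'$ disappear from both expectations. In particular $W_m^+\succeq0$.

Let $1\le l\le M$ with $M-l$ even, and put $F=(U-U')^{M-l}L_{l-1}(U,U')\ge0$. We have
$L_l(U,U')\ge\max(U,U')L_{l-1}(U,U')$. By Lemma \ref{l:B}(2), it is thus enough to show
that
\[
M^2\,\E[ZZ'F]\le\delta m\,\E[\max(U,U')F].
\]
Since $U\ne U'$ almost surely, we may by symmetry replace $F$ with
$\hat F=F\,\mathbf 1_{\{U>U'\}}$.

On $\{U>U'\}$, both $(U-U')/(UU')^{1/2}$ and $L_{l-1}(U,U')/(UU')^{(l-1)/2}$ are
nondecreasing in $U$. For the second one, this is because the coefficients of $L_{l-1}$
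are positive and symmetric. So, with $j=\lfloor(M-1)/2\rfloor$, the function
$J^{-j}\hat F$ is nondecreasing in $J$ when $Z$ and $U'$ are fixed. Apply Chebyshev's
association inequality under the law of $J$ weighted by $J^j$:
\[
\E[U\hat F]=\E[ZJ\hat F]\ge\frac{\E J^{j+1}}{\E J^j}\,\E[Z\hat F]
\ge\Big(\frac{j+1}{1-Q^{j+1}}\Big)^2\E[ZZ'\hat F].
\]
Now $j+1\ge M/2$ and $x/(1-Q^x)$ is increasing, so the last constant is at least
$M^2/(4(1-r^M)^2)$. Finally, $1-e^{-x}\le2x/(2+x)$ implies $(1-e^{-x})^2\le x/2$ for
$x\ge0$. Hence $4(1-r^M)^2\le\delta m$.
\end{proof}

\section{Fourth moment theorem and applications}\label{s:4}

The positive parts of our results all come from one estimate.

\begin{theorem}\label{t:main}
Let $q\in(-1,1)$ and $n\ge2$. In each of the following cases there is $\epsilon>0$,
depending only on $q$ and $n$, such that $\kappa(f)\ge\epsilon A(f)$ for all $f$:

\smallskip\noindent
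(a) $f$ is mirror-symmetric and $q>-1/2$;

\smallskip\noindent
(b) $f$ is mirror-symmetric and $n\ge n_0(q)$;

\smallskip\noindent
(c) $f$ is symmetric, $q<0$, $n$ is even and $1+q+q^{(n-1)^2}>0$;

\smallskip\noindent
(d) $f$ is symmetric, $q<0$ and $n$ is odd.
\end{theorem}

We first construct the counterexamples and deduce the results of the introduction.
Theorem \ref{t:main} is proved afterwards.

\subsection{Counterexamples}

\begin{lemma}\label{l:six}
Let $q\ne0$. Suppose that there are symmetric kernels $f_k$ of order $n$ with
$\vp(I_n(f_k)^2)=1$, $\kappa(f_k)\to0$ and $\liminf A(f_k)>0$. Then the Fourth Moment
Theorem fails for symmetric kernels of order $n$.
\end{lemma}

\begin{proof}
For symmetric kernels, $V_\Gamma$ is multiplicative over the connected components of
$\Gamma$. For connected $\Gamma$, it is additive over kernels supported on disjoint sets
of times. Let $f_k^{(N)}$ be $N^{-1/2}$ times the sum of $N$ isometric copies of $f_k$
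supported on disjoint sets of times. Its integral has variance $1$, and
$\kappa(f_k^{(N)})=\kappa(f_k)/N\to0$. By Proposition \ref{p:graph}, its sixth moment
exceeds that of $\mathcal G_{q^{n^2}}(0,1)$ by $S_k/N+S_k'/N^2$. Here $S_k$ is the
contribution for $f_k$ of the graphs with two components, and $S'_k$ is that of the
connected graphs. The sequence $S_k'$ is bounded.

A graph made of two triangles contributes $\vp(I_n(f_k)^3)^2$ times an even power of $q$,
because two triangles inscribed in a circle cross an even number of times. This
contribution is nonnegative.

The other graphs with two components consist of a chord of multiplicity $n$ and a
connected graph on the remaining four vertices. Six chords leave these four vertices on
one side, six separate one of them from the other three, and three separate them two
against two. Using $V(a,b,c)=V(b,a,c)$, we get
\begin{align*}
S_k&\ge6(1+q^{n^2})\kappa+3\sum\nolimits'q^{c^2+2n(b+c)}V(a,b,c)\\
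&=(6+6q^{n^2}+3q^{2n^2})\kappa+3\sum_{a=1}^{n-1}\big(q^{2n(n-a)}-q^{2n^2}\big)N_a .
\end{align*}
The coefficients of the $N_a$ are positive, so $\liminf S_k>0$ by Lemma \ref{l:V}(2). For
$N$ fixed and large enough, $\{f_k^{(N)}\}_k$ satisfies (i) but not (ii).
\end{proof}

\begin{proposition}\label{p:fail}
If $n\ge4$ is even and $1+q+q^{(n-1)^2}\le0$, the Fourth Moment Theorem fails for
symmetric kernels of order $n$.
\end{proposition}

\begin{proof}
Let $e_1,e_1',e_2,e_2',\ldots$ be real orthonormal functions. For $j\in\{1,2\}$, let
$u_{j,k}$ be the symmetrization of
\begin{equation}\label{e:prod}
\Big(k^{-1/2}\sum_{i=1}^ke_i^{\otimes j}\Big)\otimes
\Big(k^{-1/2}\sum_{i=1}^ke_i'^{\otimes(n-j)}\Big),
\end{equation}
rescaled so that its integral has variance $1$. Before rescaling, its squared norm and
its inner product with \eqref{e:prod} both equal $1/\binom nj$. It follows that
$A_j(u_{j,k})$ is bounded away from $0$. If $a\notin\{j,n-j\}$, any division of the
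variables into groups of sizes $a$ and $n-a$ cuts one of the two factors of
\eqref{e:prod}. Then $\|\Theta_a\|_{\rm op}=O(k^{-1/2})$, and so $A_a(u_{j,k})\to0$.

We now apply \eqref{e:kappa} and Lemma \ref{l:V}(1),(4). For $j=1$, only the permutations
of $(0,1,n-1)$ contribute in the limit, and
\[
\kappa(u_{1,k})=2\big(1+q+q^{(n-1)^2}\big)A_1+o(1).
\]
For $j=2$, only the triples with even entries contribute, and by Proposition
\ref{p:G}(3),
\[
\kappa(u_{2,k})=\sum_{a=2,4,\ldots,n-2}\big(\ell_a(G^+_{n-a})+\ga_aA_a\big)+o(1)
\ge\ga_2A_2+o(1).
\]
Along a subsequence, $\kappa(u_{1,k})\to\kappa_1\le0$ and $\kappa(u_{2,k})\to\kappa_2>0$.
Choose $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$ and
$\alpha^4\kappa_1+\beta^4\kappa_2=0$; then $\alpha>0$. Place the two kernels on disjoint
sets of times. Lemma \ref{l:six} applies to $f_k=\alpha u_{1,k}+\beta u_{2,k}$.
\end{proof}

\subsection{Proofs of the results of the introduction}

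Assertion (i) says that $\kappa(f_k)\to0$. Whenever Theorem \ref{t:main} applies, it
gives $A(f_k)\to0$, and (ii) follows from Proposition \ref{p:clt}.

\begin{proof}[Proof of Theorem \ref{t:sym}]
The case $n=1$ is trivial. For $n=2$, formula \eqref{e:kappa} reads $\kappa=(1+2q)A_1$.
So the theorem holds if $q\ne-1/2$, and it fails at $q=-1/2$ by Lemma \ref{l:six}. For
$n\ge3$, combine cases (a), (c) and (d) of Theorem \ref{t:main} with Proposition
\ref{p:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mirror}]
Parts (1) and (3) follow from cases (a) and (b) of Theorem \ref{t:main}. For (2), let
$v=e_1\cos\alpha+ie_2\sin\alpha$, where $e_1,e_2$ are real and orthonormal and
$\cos^22\alpha=-1/(2q)$. Put $g(x,y)=v(x)\overline{v(y)}$ and $f=P_2^{-1}g$. This kernel
is mirror-symmetric. We have $V(1,1,0)=1$ and
$V(0,1,1)=V(1,0,1)=|\int v^2|^2=-1/(2q)$, so $\kappa(f)=0$. On the other hand
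$\vp(I_2(f)^3)=1$ by Proposition \ref{p:graph}. After normalization, the constant
sequence $f$ satisfies (i) but not (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:transfer}]
We may assume $n\ge2$. At the given value of $q$ we have $\kappa(f_k)\to0$, hence
$A(f_k)\to0$. This means that the usual contractions of $f_k$ of orders $1,\ldots,n-1$
tend to $0$, a condition which does not involve $q$. We conclude by Proposition
\ref{p:clt}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} for mirror-symmetric kernels}

\noindent\fbox{Case (a)}\ \
Separate the terms with $a=0$ in \eqref{e:kappa}:
\[
\kappa=\sum_{m=1}^{n-1}\Big(N_{n-m}+q^{m^2}V(0,n-m,m)\Big).
\]
We use Lemma \ref{l:V}(2),(3) and $A_{n-m}=A_m$. If $q\ge0$ or $m$ is even, the $m$th
term is at least $\mu_mA_m$. Now let $-1/2<q<0$. The term $m=1$ is at least $(1-2r)A_1$.
For odd $m\ge3$, the term is at least $(\mu_m-r^{m^2})A_m$. Since
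\[
\prod_{k\ge2}(1-2^{-k})\ge\tfrac9{16}\qquad\text{and}\qquad
\prod_{k\ge1}(1+2^{-k})\le\tfrac32e^{1/2}<\tfrac52,
\]
we have $\omega\ge9/40$. Lemma \ref{l:P}(2) then gives
$\mu_m\ge2(9/80)^m>2^{-m^2}>r^{m^2}$ for $m\ge3$. This proves (a).

\medskip
\noindent\fbox{Case (b)}\ \
Multiply each term of \eqref{e:kappa} by $(a+b+c)/n$, and use $V(a,b,c)=V(b,a,c)$:
\[
\kappa=\frac2n\sum_{a=1}^{n-1}aN_a+\frac1n\sum_{c=1}^{n-1}c\,q^{c^2}\sum_{a+b=n-c}V(a,b,c).
\]
By Lemmas \ref{l:P}(3) and \ref{l:V}(2), and since $A_a=A_{n-a}$, the first term is at
least $\mu A$. By Lemma \ref{l:V}(1),(3), the innermost sum is at most $2C^2A$ in
absolute value. Hence
\[
\kappa\ge\Big(\mu-\frac{2C^2}n\sum_{c\ge1}c\,r^{c^2}\Big)A .
\]
Any $n_0(q)>2C^2\mu^{-1}\sum_cc\,r^{c^2}$ is suitable. \qed

\subsection{Proof of Theorem \ref{t:main} for symmetric kernels}

Now $q=-r$ with $r=e^{-\delta}$, so that $q^{c^2}=(-1)^c\ga_c$. We use freely that $V$ is
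symmetric and that $V(0,a,n-a)=A_a$. Inside $\ell_a$, the polynomials $G^\pm$ and $W^\pm$
have degree $n-a$. For instance, $\ell_a(G^+)$ is the sum of $\ga_cV(a,n-a-c,c)$ over
even $c$. Case (c) requires one elementary lemma.

\begin{lemma}\label{l:min}
Let $n$ be even and $\ga_1+\ga_{n-1}<1$. Then $\ga_a+\ga_{n-a}<1$ for every odd $a<n$.
\end{lemma}

\begin{proof}
Suppose that $\ga_a+\ga_b\ge1$, where $3\le a\le b$ are odd and $a+b=n$. Then
$\delta a^2\le\log2$ and $\delta b^2\le-\log(1-e^{-\delta a^2})\le1/(\delta a^2)$, so
$\delta ab\le1$. By the arithmetic-geometric mean inequality,
\[
\ga_b\ge1-r^{a^2}\ge(1-r)\,a^2r^{(a^2-1)/2}.
\]
Therefore $1-r\le a^{-2}e^{\delta\Delta}\ga_{n-1}$, where
$\Delta=2b(a-1)+\frac12(a-1)(3a-1)$. Now
\[
\delta\Delta\le\big(1-\tfrac1a\big)\big(2+\tfrac32\log2\big)<3.04\big(1-\tfrac1a\big)\le2\log a,
\]
as one checks separately for $a=3$ and $a\ge5$. Thus $1-r\le\ga_{n-1}$, a contradiction.
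\end{proof}

\noindent\fbox{Case (c)}\ \
For odd $b$, set $w_b=1-\ga_b-\ga_{n-b}$. It is positive by Lemma \ref{l:min}. Below,
$\sum_e$ denotes the sum over $e=2,4,\ldots,n-2$. A triple with sum $n$ has either no odd
entry or two. Hence \eqref{e:kappa} becomes
\[
\kappa=\sum_e\big(\ell_e(G^+)+\ga_eA_e\big)
+\sum_{\substack{e\ge0\text{ even}\\ b,c\text{ odd}}}(\ga_e-2\ga_c)V(e,b,c).
\]
In the last sum, write $\ga_e=\ga_e(w_b+\ga_b+\ga_{e+c})$ and exchange $b$ and $c$ in the
term $\ga_e\ga_b$. The terms $\ga_ew_b$ add up to $\sum_bw_b\ell_b(G^+)$. The remaining
coefficient is $\ga_e\ga_c+\ga_e\ga_{e+c}-2\ga_c$, which vanishes when $e=0$. Since
$\ga_{e+c}=\ga_e\ga_cr^{2ec}$, we obtain
\begin{multline*}
\kappa=\sum_{b\text{ odd}}w_b\,\ell_b(G^+)+\sum_e\ga_eA_e\\
+\sum_e\Big(\ell_e(G^+)-(2-\ga_e)\,\ell_e(G^-)+\ga_e^2\,\ell_e\big(G^-(s,r^{2e}t)\big)\Big).
\end{multline*}
By Proposition \ref{p:G}(1), the second line is at least
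$\frac12\sum_e\ell_e(G^+)-\frac14\Sigma$, where
\[
\Sigma=\sum_e\ga_e^2\,\ell_e\big(G^+(s,r^{2e}t)\big)
=\sum_e\ \sum_{b,c\text{ even}}\ga_e\ga_{n-b}V(e,b,c).
\]
Summing first with $b$ fixed, we find
\[
\Sigma=\sum_{b=2,4,\ldots,n-2}\ga_{n-b}\big(\ell_b(G^+)-A_b\big)+\ga_n\sum_e\ga_eA_e
\le\sum_e\big(\ell_e(G^+)+\ga_eA_e\big).
\]
Together with Proposition \ref{p:G}(3), this gives
\[
\kappa\ge\sum_{b\text{ odd}}w_b\,\epsilon_{n-b}A_b+\frac34\sum_e\ga_eA_e ,
\]
which proves (c).

\medskip
\noindent\fbox{Case (d)}\ \
If $n=3$, then $\kappa=2(1-r+r^4)A_1-rV(1,1,1)$ and
$V(1,1,1)=(1-r)^2\ell_1(st)\le(1-r)^2A_1$. So $\kappa\ge(1-r)A_1$.

Let $n\ge5$. A triple with sum $n$ has one or three odd entries. Hence
\begin{equation}\label{e:odd}
\kappa=\sum_{\substack{a\le n-2\text{ odd}\\ b,c\text{ even}}}(\ga_b+\ga_c-\ga_a)V(a,b,c)
-\sum_{a,b,c\text{ odd}}\ga_cV(a,b,c).
\end{equation}
For odd $a\le n-2$, set
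\[
w_a=\frac{a-1}{n-3},\qquad\hat\ga_a=r\,\ga_{a-1}[a]^2 .
\]
When $a,b,c$ are odd with sum $n$, we have $w_a+w_b+w_c=1$. So the second sum in
\eqref{e:odd} equals $\sum_aw_a\,\ell_a(2G^-+\ga_aW^-)$.

In the first sum we use the identity
\[
\ga_b+\ga_c-\ga_a=\big(\ga_c-(1-\ga_b)\hat\ga_a\big)+(1-\hat\ga_a)\ga_b+(\hat\ga_a-\ga_a).
\]
The first bracket is summed with $b$ fixed, and the other two terms with $a$ fixed. For
odd $m$, the relation $[a]\qb ma=[m]\qb{m-1}{a-1}$ gives
\[
\sum_{a\text{ odd}}\hat\ga_a\qb ma^2s^{m-a}t^a=r[m]^2\,t\,G^+_{m-1}.
\]
The terms with $b=0$ reduce to $\sum_c\ga_cA_c$. We arrive at
\begin{align*}
\kappa={}&\sum_{c=2,4,\ldots,n-1}\ga_cA_c\\
&+\sum_{b=2,4,\ldots,n-1}\ell_b\Big(G^+_{n-b}-(1-\ga_b)\,r[n-b]^2\,t\,G^+_{n-b-1}\Big)\\
&+\sum_{a=1,3,\ldots,n-2}\ell_a\Big((1-\hat\ga_a)G^+-2w_aG^-\Big)\\
&+\sum_{a=1,3,\ldots,n-2}\ell_a\Big((\hat\ga_a-\ga_a)W^+-w_a\ga_aW^-\Big).
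\end{align*}
We claim that every term in the last three lines is nonnegative.

For the second line, this follows from Proposition \ref{p:G}(2), since
$s-\theta t\succeq0$ for $\theta\in[0,1]$. In the last two lines the case $a=1$ is clear,
because $w_1=0$ and $\hat\ga_1=\ga_1$. So let $a\ge3$ and $m=n-a$. Then $m\le n-3$, and
$w_a\le\min(1,(a-1)/m)$.

By concavity of $x\mapsto1-r^x$, we have $w_a(1-r^m)\le1-r^{a-1}$. Also
$\hat\ga_a\le r^{a-1}$, since $[a]\le1$. Therefore
\[
2w_a\,r[m]^2\le\tfrac12w_a(1-r^m)\le1-\hat\ga_a ,
\]
and Proposition \ref{p:G}(1) settles the third line. Finally,
\[
\frac{\hat\ga_a}{\ga_a}=\Big(1+\frac{r^{1-a}-1}{1+r}\Big)^2\ge1+\delta(a-1)\ge1+\delta m\,w_a ,
\]
and Proposition \ref{p:W} settles the fourth line.

We have shown that $\kappa\ge\sum_{c\text{ even}}\ga_cA_c$. Since $n$ is odd and
$A_c=A_{n-c}$, this is at least $\frac12\ga_{n-1}A$. The proof of Theorem \ref{t:main} is
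complete. \qed

\end{document}
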